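\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{{\bf Uniqueness and nondegeneracy of Friedberg--Lee--Sirlin solitons:}\\ all frequencies and all positive couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The non-topological solitons introduced by Friedberg, Lee and Sirlin (Phys. Rev. D, 1976) are the positive solutions of
\[
-\Delta u+\phi^2u=\omega^2u,\qquad -\Delta\phi+u^2\phi=\la(1-\phi^2)\phi\quad\text{in }\R^N
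\]
with $(u,\phi)\to(0,1)$ at infinity. The same system describes an impurity self-trapped in a Bose--Einstein condensate. These solitons are usually treated as a single family parameterized by $\omega$, on the basis of numerical and asymptotic evidence. For $N=2,3$ we prove that there is exactly one positive solution up to translations, for every $\la>0$ and every $\omega\in(0,1)$. We also show that it has Morse index one and is nondegenerate. No minimality assumption is made. Finally, we consider the constraint $\int u^2=c$. In the plane we find the sharp existence threshold and prove uniqueness for every mass above it. In dimension three there are exactly two positive solutions for every sufficiently large mass.

\vskip0.1in
\noindent{\bf Keywords:} Uniqueness; Morse index; Nondegeneracy; Non-topological solitons; Gross--Pitaevskii--Schr\"odinger system

\noindent{\bf Mathematics Subject Classification:} 35A02, 35J47, 35B09, 35Q51
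\end{abstract}

\section{Introduction and main results}

This paper is concerned with the elliptic system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u+\phi^2u=\al u &&\text{in }\R^N,\\
&-\Delta\phi+u^2\phi=\la(1-\phi^2)\phi &&\text{in }\R^N,\\
&u>0,\quad\phi>0,\quad (u,\phi)\to(0,1) &&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
where $N\in\{2,3\}$, $\la>0$ and $\al=\omega^2\in(0,1)$. Solutions are understood in the classical sense. They give standing waves $\Phi=e^{-i\omega t}u(x)$ of
\[
\Phi_{tt}-\Delta\Phi+\phi^2\Phi=0,\qquad \phi_{tt}-\Delta\phi+|\Phi|^2\phi=\la(1-\phi^2)\phi .
\]
This is the model of R. Friedberg, T. D. Lee and A. Sirlin \cite{FLS}, in which a charged field acquires its mass from a real Higgs field. It is one of the basic examples in the theory of non-topological solitons, see \cite{LP,HS}. After a change of units, \eqref{sys} is also the stationary Gross--Pitaevskii--Schr\"odinger system for an impurity $u$ that repels a condensate $\phi$, see \cite{BBJ}.

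The solutions look very different in different regimes. As $\al\to1$ they approach, after scaling, the ground state of the cubic Schr\"odinger equation. If $\la$ tends to zero at the same time, one formally obtains a Hartree equation with a Yukawa or Coulomb kernel. As $\al\to0$ they become large bags, inside which $\phi$ almost vanishes. The diagrams of energy and charge in \cite{FLS,HS} join the two ends of the frequency interval by one curve. They describe all nodeless solitons only if the following question has a positive answer.
\begin{itemize}
\item[(\textbf{Q})] Is the solution of \eqref{sys} determined by $\la$ and $\al$, up to translations?
\end{itemize}

To our knowledge, (\textbf{Q}) has remained open. Variational methods for vector field equations, such as those of Brezis and Lieb \cite{BL}, address existence but not uniqueness. Mari\c{s} \cite{Ma} constructed global branches of travelling waves for the impurity model in one dimension. The results closest to ours are recent uniqueness theorems for systems with homogeneous nonlinearities and zero background: Chen and Wang \cite{CW} treat a quadratic Schr\"odinger system, Guo and Pu \cite{GP} the Lane--Emden system with mass, and Aceit\'on and Alarc\'on \cite{AA} the mixed-dispersion equation. They do not cover \eqref{sys}. In the unknowns $(u,1-\phi)$ our nonlinearity mixes quadratic and cubic terms of both signs, and it is neither homogeneous nor convex.

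Our main result answers (\textbf{Q}).

\begin{theorem}[Uniqueness at prescribed frequency]\label{thmmain}
Let $N\in\{2,3\}$, $\la>0$ and $\al\in(0,1)$. Then \eqref{sys} has exactly one solution $(u_\al,\phi_\al)$ up to translations. It is radial about a point, which we take as the origin, and $\al\mapsto(u_\al,1-\phi_\al)$ is a real analytic map from $(0,1)$ to $H^2(\R^N)^2$.
\end{theorem}

The linearization of \eqref{sys} in the unknowns $(u,1-\phi)$ is
\[
L=\begin{pmatrix}L_1&-2u\phi\\-2u\phi&L_2\end{pmatrix},\qquad
L_1=-\Delta+\phi^2-\al,\qquad L_2=-\Delta+u^2-\la+3\la\phi^2 .
\]
It is self-adjoint on $L^2(\R^N)^2$ with domain $H^2(\R^N)^2$, and its essential spectrum starts at $\min\{1-\al,2\la\}>0$. The Morse index of a solution is the number of negative eigenvalues of $L$, counted with multiplicity. We prove the next two theorems first, for an arbitrary solution, and deduce uniqueness from them.

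\begin{theorem}[Morse index]\label{thmMorse}
For $N,\la,\al$ as in Theorem \ref{thmmain}, every solution of \eqref{sys} has Morse index $1$.
\end{theorem}

\begin{theorem}[Nondegeneracy]\label{thmnondeg}
For $N,\la,\al$ as in Theorem \ref{thmmain}, every solution of \eqref{sys} satisfies
\[
\ker L=\operatorname{span}\{(\partial_iu,-\partial_i\phi):\ 1\le i\le N\}.
\]
\end{theorem}

\begin{remark}
The classical stability criterion of \cite{FLS} has two conditions: $L$ has only one negative eigenvalue, and the charge $\omega\int u^2$ decreases with $\omega$. By Theorem \ref{thmMorse} the first always holds for nodeless solitons. By Theorem \ref{thmmain} the charge in the second is a single-valued analytic function on $(0,1)$.
\end{remark}

In the impurity model it is the mass that is given. One then looks for $(u,\phi,\al)$ such that
\begin{equation}\label{mass}
(u,\phi)\text{ solves \eqref{sys}},\qquad \al\in\R,\qquad \int_{\R^N}u^2dx=c .
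\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^N$. It is unique, and $-\Delta+1-3Q^2$ is an isomorphism from $H^2_{rad}$ to $L^2_{rad}$, see \cite{Kw,We}.

\begin{theorem}[Solutions of prescribed mass]\label{thmmass}
Let $\la>0$, and count solutions up to translations.
\begin{itemize}
\item[(1)] If $N=2$, then \eqref{mass} has exactly one solution for $c>\la\|Q\|_2^2$ and none for $c\le\la\|Q\|_2^2$. Moreover $\frac{d}{d\al}\int u_\al^2<0$ on $(0,1)$.
\item[(2)] If $N=3$, there are $0<c_*\le c^*<\infty$ such that \eqref{mass} has no solution for $c<c_*$, at least one for $c=c_*$, at least two for $c>c_*$, and exactly two for $c>c^*$. Moreover $\frac{d}{d\al}\int u_\al^2<0$ on $(0,1/3]$.
\end{itemize}
\end{theorem}

We do not decide whether one can take $c^*=c_*$ in (2).

In Section \ref{secpre} we derive monotonicity properties of an arbitrary solution. The main one, Lemma \ref{lemtheta}, compares the flux of $\nabla\ln\phi$ through a sphere with the interaction energy inside it. Section \ref{secy} shows that $-ru'/u$ is increasing when $N=3$, by means of a Pohozaev function for the system. In Section \ref{secred} we eliminate the second component from the linearized problem and obtain a compact operator that preserves a cone. Section \ref{secMorse} shows that its norm is less than one, which gives Theorems \ref{thmMorse} and \ref{thmnondeg}. There the test function $1/\phi$ makes up for the lack of homogeneity. Theorems \ref{thmmain} and \ref{thmmass} are proved in Sections \ref{secfreq} and \ref{secmass}.

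We close with the origin of some of the tools. Song and Zou \cite{SZ} prove uniqueness for scalar double-power equations by establishing Morse index one and nondegeneracy for all positive solutions, and then continuing in the frequency with a differential inequality for the action. We use that scheme, and Section \ref{secy} is a two-component version of the Pohozaev argument in \cite[Lemma 2.3]{SZ}. For uniqueness by continuation see also \cite{FL}. The combination of a monotonicity-preserving operator with a dilation identity is used in \cite{AA,GP}, and \cite{AA} attributes it to Cassani and Romani.

\section{Preliminary estimates for positive solutions}\label{secpre}

Until the end of Section \ref{secMorse} we fix a solution of \eqref{sys}. Integrals without limits are taken over $\R^N$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Set
\[
\ep=1-\al,\qquad v=1-\phi,\qquad V=1-\phi^2,\qquad h=\al-\phi^2=V-\ep .
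\]
The equations become
\begin{equation}\label{eqs}
-\Delta u=hu,\qquad \Delta\phi=(u^2-\la V)\phi .
\end{equation}

We need the following case of the theorem of Busca and Sirakov \cite{BS}. Let $F$ be a smooth map from $[0,\infty)^2$ to $\R^2$ with $F(0)=0$. Suppose that $DF(0)$ is diagonal with negative diagonal entries, and that the off-diagonal entries of $DF$ are positive on $(0,\infty)^2$. Then every positive solution of $\Delta U+F(U)=0$ in $\R^N$ that vanishes at infinity is radial about some point, and both components have negative radial derivative for $r>0$.

\begin{lemma}\label{lemsym}
We have $\phi<1$. After a translation, $u$ and $\phi$ are radial with $u'<0<\phi'$ for $r>0$. The functions $u,v$ and all their derivatives decay exponentially, and
\begin{equation}\label{origin}
\ep<V(0)\le u(0)^2/\la .
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\ge1$ somewhere, then $\phi$ attains its maximum and $\Delta\phi>0$ there, which is impossible. Choose a smooth positive function $\varphi$ on $[0,\infty)$ with $\varphi'<0$ and $\varphi(s)=1-s$ on $[0,\max v]$. The theorem above applies to $U=(u,v)$ with
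\[
F(u,v)=\big((\al-\varphi(v)^2)u,\ \varphi(v)(u^2-\la+\la\varphi(v)^2)\big),\qquad DF(0)=\operatorname{diag}(-\ep,-2\la).
\]
Exponential decay follows by comparison and elliptic estimates, since $h\to-\ep$ and $-\Delta v+\la\phi(1+\phi)v=\phi u^2$. Finally $h$ is decreasing and $\int hu^2=\int|\nabla u|^2>0$, so $h(0)>0$. Together with $\Delta\phi(0)\ge0$ this gives \eqref{origin}.
\end{proof}

For a radial function $f$ write
\[
I[f](r)=\int_0^rf(t)t^{N-1}dt .
\]
We will repeatedly use an elementary fact. If $p>0$ and $f/p$ is strictly decreasing on $(0,r_0)$, then on this interval $I[f]/I[p]$ exceeds $f/p$ and has negative derivative. The reverse holds if $f/p$ is strictly increasing.

Let $k=-u'/u$ and $y=rk$. Then
\begin{equation}\label{ric}
k'=h+k^2-\frac{N-1}{r}k,\qquad y'=r(h+k^2)-(N-2)k .
\end{equation}

\begin{lemma}\label{lemy2}
If $N=2$, then $y'>0$ for $r>0$.
\end{lemma}

\begin{proof}
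The function $u'^2+hu^2$ has derivative $-2u'^2/r+h'u^2<0$ and vanishes at infinity. Hence $h+k^2>0$, and \eqref{ric} applies.
\end{proof}

\begin{lemma}\label{lemq}
The function $q=r^{N-1}ku^2/I[u^2]$ is strictly decreasing.
\end{lemma}

\begin{proof}
Put $n=r^Nu^2/I[u^2]$, so that $q=kn/r$. We claim that
\begin{equation}\label{n2y}
n+2y\ge2 .
\end{equation}
Only points with $y(r)<1$ need attention. If $N=2$, Lemma \ref{lemy2} gives $u(t)\le u(r)(r/t)^{y(r)}$ for $t<r$, and so $n\ge2-2y$.

If $N=3$, let $f=ru$. Then $f''=-hf$ and $f'(r)=u(r)(1-y(r))>0$. If $h(r)\le0$, then $f$ would be convex and increasing on $[r,\infty)$, contrary to its decay. Thus $h>0$ on $[0,r]$ and $f$ is concave there. With $y=y(r)$, the tangent line at $r$ gives
\[
I[u^2](r)=\int_0^rf^2dt\le rf(r)^2\int_0^1\big(y+(1-y)s\big)^2ds\le\frac{rf(r)^2}{3(1-y)} .
\]
Hence $n\ge3(1-y)$, and \eqref{n2y} follows.

By \eqref{eqs}, $q=I[(h-k^2)u^2]/I[u^2]$. Therefore $q'=\frac nr\,\delta$, where $\delta=h-k^2-q$. Since $k'(0)=h(0)/N>0$, the function $h-k^2$ is strictly decreasing near $0$, and $\delta<0$ for small $r>0$. At a first zero of $\delta$ we would have $\delta'\ge0$ and $q'=0$. But at such a point \eqref{ric} and \eqref{n2y} give
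\[
k'=q+2k^2-\frac{N-1}rk=\frac kr(n+2y-N+1)>0,
\]
so $\delta'=h'-2kk'<0$. Hence $\delta<0$ for all $r>0$.
\end{proof}

\begin{lemma}\label{lemtheta}
Define
\[
\theta=\frac{\la I[\phi V]}{I[\phi u^2]},\qquad R=\frac{I[\Delta\ln\phi]}{I[u^2\phi^2]} .
\]
Then, for $r>0$,
\[
0<\theta<1,\qquad\theta'\ge0,\qquad\la V\ge\theta u^2,\qquad R'<0 .
\]
\end{lemma}

\begin{proof}
Integrating the equation for $\phi$ we get
\begin{equation}\label{flux}
r^{N-1}\phi'=(1-\theta)I[\phi u^2].
\end{equation}
So $0<\theta<1$, and $\theta\to1$ as $r\to\infty$. Let $E=\la V-\theta u^2$. Then $E(0+)=0$ and $\theta'=r^{N-1}\phi E/I[\phi u^2]$. By \eqref{flux},
\begin{equation}\label{Eprime}
E'=2ku^2(1-\theta)\Big(\frac\theta{1-\theta}-\kappa\Big)-\theta'u^2,\qquad
\kappa=\frac{\la\phi}{q}\cdot\frac{I[\phi u^2]}{I[u^2]} .
\end{equation}
Lemma \ref{lemq} and $\phi'>0$ show that $\kappa$ is strictly increasing.

Suppose that $\{E<0\}$ has a component $(r_1,r_2)$, with $r_1\ge0$. On it $\theta$ is strictly decreasing. Since $\theta<1$ and $\theta(\infty)=1$, we have $r_2<\infty$. At $r_2$ we have $\theta'=0$ and $E'\ge0$, so $\theta/(1-\theta)\ge\kappa$ there. By the monotonicity of both sides, $\theta/(1-\theta)>\kappa$ on $(r_1,r_2)$. Now \eqref{Eprime} gives $E'>0$ on $(r_1,r_2)$, although $E$ vanishes at both ends. Thus $E\ge0$ and $\theta'\ge0$.

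Finally $I[\Delta\ln\phi]=r^{N-1}\phi'/\phi$, so \eqref{flux} yields
\[
R=(1-\theta)\cdot\frac1\phi\cdot\frac{I[\phi u^2]}{I[\phi^2u^2]} .
\]
All three factors are positive and nonincreasing, and the second has negative derivative.
\end{proof}

\section{Monotonicity of $y$ when $N=3$}\label{secy}

\begin{proposition}\label{propy3}
If $N=3$, then $y'>0$ for $r>0$.
\end{proposition}

\begin{proof}
Let
\[
P=r^3(u'^2+hu^2)+r^2uu',\qquad P_*=r^3\Big(\phi'^2-\frac\la2V^2\Big)-r^2v\phi',\qquad \cP=P+P_* .
\]
By \eqref{ric}, $P=r^2u^2y'$. All three functions vanish at $0$ and at infinity. From \eqref{eqs},
\begin{equation}\label{Pprime}
P'=r^2u^2(2h+rh'),\qquad P_*'=-r^3u^2h'-r^2\Big(\frac32\la V^2+v\phi(u^2-\la V)\Big).
\end{equation}
Adding these, we obtain
\[
\cP'=r^2(au^2-\la bV),\qquad a=2\al-\phi-\phi^2,\qquad b=\tfrac12(1-\phi)(3+\phi)>0 .
\]

\noindent{\bf Step 1:} $\cP>0$ for $r>0$.

Assume that $\cP(r_0)\le0$ for some $r_0>0$, and put $c=\theta(r_0)<1$. Write
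\[
\cP'=r^2u^2(a-cb)+r^2b\,(cu^2-\la V).
\]
For $r\le r_0$, Lemma \ref{lemtheta} gives $I[\phi(cu^2-\la V)]=(c-\theta)I[\phi u^2]\ge0$. Since $b/\phi$ is positive and decreasing, an integration by parts gives $I[b(cu^2-\la V)](r_0)\ge0$. Hence $I[u^2(a-cb)](r_0)\le0$.

The function $a-cb$ is strictly decreasing in $r$, because its derivative with respect to $\phi$ is $-1-2\phi+c(1+\phi)<0$. It follows that $a-cb<0$ on $[r_0,\infty)$. On that interval we also have $\la V\ge\theta u^2\ge cu^2$. Thus $\cP'<0$ on $[r_0,\infty)$, which contradicts $\cP(\infty)=0$.

\medskip
\noindent{\bf Step 2:} $P>0$ for $r>0$.

Otherwise $P$ has a nonpositive minimum at some $r>0$. We evaluate all functions at this point and put $z=r\phi'>0$. By \eqref{Pprime}, $2h+rh'=0$ and $(2h+rh')'\ge0$. The first relation says that $\phi z=h$, so
\[
0<z<V/\phi .
\]
The second reads
\[
0\le\frac r2\,(h'+r\Delta h)=-\phi z-z^2-r^2\phi^2(u^2-\la V),
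\]
so $\la r^2\phi^2V>\phi z+z^2$. Consequently
\[
\frac{P_*}r=z^2-vz-\frac\la2r^2V^2<z\,\ell(z),\qquad \ell(s)=s-v-\frac{V(\phi+s)}{2\phi^2}.
\]
The function $\ell$ is affine, $\ell(0)<0$, and
\[
\ell(V/\phi)=\frac v\phi\Big(1-\frac{1+\phi}{2\phi^2}\Big)<0 .
\]
Therefore $P_*<0$ and $\cP<0$ at this point, contrary to Step 1.
\end{proof}

\section{Reduction to a scalar spectral problem}\label{secred}

The two diagonal entries of $L$ can be written as
\begin{equation}\label{gs}
uL_1(u\chi)=-\dv(u^2\nabla\chi),\qquad \phi L_2(\phi\eta)=-\dv(\phi^2\nabla\eta)+2\la\phi^4\eta .
\end{equation}
Thus $0$ is the lowest eigenvalue of $L_1$. It is simple and isolated, with eigenfunction $u$. Also $L_2\ge2\la\phi(0)^2>0$. Define
\[
\Psi w=2L_2^{-1}(u\phi w),\qquad Bw=2u\phi\,\Psi w .
\]
The form $\langle Bw,w\rangle$ is symmetric, positive definite and compact on $H^1$. Completing the square gives
\begin{equation}\label{schur}
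\langle L(w,\psi),(w,\psi)\rangle=\langle(L_1-B)w,w\rangle+\langle L_2(\psi-\Psi w),\psi-\Psi w\rangle .
\end{equation}

Let
\[
X=\{w\in H^1_{rad}:\ \langle Bw,u\rangle=0\}.
\]
This is a closed complement of $\R u$ in $H^1_{rad}$. Hence $\langle L_1\cdot,\cdot\rangle$ is an inner product on $X$ equivalent to that of $H^1$, and we equip $X$ with it. Define $T:X\to X$ by $\langle L_1Tw,f\rangle=\langle Bw,f\rangle$ for all $f\in X$. Both sides vanish for $f=u$, so
\begin{equation}\label{defT}
L_1Tw=2u\phi\,\Psi w .
\end{equation}
The operator $T$ is compact, self-adjoint and positive. We will study it on the closed convex cone
\[
\cC=\{w\in X:\ w/u\text{ is nonincreasing on }(0,\infty)\}.
\]
The constant $d$ in the next lemma is only needed in Section \ref{secfreq}.

\begin{lemma}\label{lemshape}
Let $d\ge0$, and let $w\in H^1_{rad}$ be such that $w/u$ is nonincreasing. Let $\psi\in H^2_{loc}$ be radial, $\psi\not\equiv0$, and suppose that
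\[
L_2\psi=2\phi(uw-d),\qquad \psi(\infty)=-d/\la,\qquad \int u^2\phi\psi=0 .
\]
Then there is $r_0\in(0,\infty)$ such that $\psi>0$ on $[0,r_0)$ and $\psi\le0$ on $[r_0,\infty)$. Moreover,
\begin{equation}\label{key}
I[u^2\phi\psi]\ge0\ \text{ on }(0,\infty),\qquad \int\frac\psi\phi\,\Delta\ln\phi>0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta=\psi/\phi$ is continuous, and it is $C^2$ for $r>0$. By \eqref{gs},
\begin{equation}\label{eqeta}
-\dv(\phi^2\nabla\eta)=2\la\phi^4(g-\eta),\qquad g=\frac{u^2\,(w/u)-d}{\la\phi^2}.
\end{equation}
Observe that if $g(r)>0$, then $g\ge g(r)$ on $(0,r)$.

We claim that the positive part of $\eta$ is nonincreasing. If not, there are $0<r_1<r_2$ with $\eta(r_2)>\max\{\eta(r_1),0\}$. Since $\eta(\infty)\le0$, we may choose $r_2$ to be a maximum point of $\eta$ on $[r_1,\infty)$. Put $c=\eta(r_2)$. Equation \eqref{eqeta} gives $g(r_2)\ge c>0$, so $g\ge c$ in the ball $B_{r_2}$. Testing \eqref{eqeta} on this ball with $(c-\eta)_+$ shows that $\eta\ge c$ there. This contradicts $\eta(r_1)<c$.

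The integral condition forces $\eta$ to change sign. Hence $r_0$ exists, and the first part of \eqref{key} follows. For the second part, put
\[
G=I\big[\Delta\ln\phi-R(r_0)u^2\phi^2\big]=(R-R(r_0))\,I[u^2\phi^2].
\]
By Lemma \ref{lemtheta}, $G\ge0$ on $(0,r_0)$ and $G'<0$ on $(r_0,\infty)$. Since $\int u^2\phi^2\eta=0$,
\[
\frac1{|\mathbb S^{N-1}|}\int\eta\,\Delta\ln\phi=\int_0^\infty\eta G'dr=-\int_0^{r_0}\eta'G\,dr+\int_{r_0}^\infty\eta G'dr>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemcone}
We have $T\cC\subset\cC$, and the eigenvalue $\sigma=\|T\|$ has an eigenfunction in $\cC$.
\end{lemma}

\begin{proof}
If $f\in H^2_{rad}$ and $L_1f=2u\phi\psi$, then \eqref{gs} gives
\begin{equation}\label{mono}
-r^{N-1}u^2(f/u)'=2I[u^2\phi\psi].
\end{equation}
For $w\in\cC\setminus\{0\}$, Lemma \ref{lemshape} applies with $\psi=\Psi w$ and $d=0$. So $Tw\in\cC$, by \eqref{defT} and \eqref{mono}.

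Every radial $\chi\in C_c^\infty$ is a difference $\chi_1-\chi_2$ of bounded, Lipschitz, nonincreasing functions of $r$. The projection of $u\chi_i$ onto $X$ along $\R u$ lies in $\cC$. Hence $\cC-\cC$ is dense in $X$, and some $w\in\cC$ has nonzero orthogonal projection onto $\ker(T-\sigma)$. That projection is $\lim_{j\to\infty}\sigma^{-j}T^jw$, which belongs to $\cC$.
\end{proof}

\section{Every positive solution has Morse index $1$ and is nondegenerate}\label{secMorse}

The pair $(u_t,\phi_t)=(tu(tx),t\phi(tx))$ satisfies
\[
-\Delta u_t+\phi_t^2u_t=t^2\al u_t,\qquad -\Delta\phi_t+u_t^2\phi_t=\la(t^2-\phi_t^2)\phi_t .
\]
Differentiation at $t=1$ gives the pointwise identity
\begin{equation}\label{dil}
L(w_0,\psi_0)=(2\al u,-2\la\phi),\qquad w_0=(1-y)u,\qquad \psi_0=-\phi-r\phi' .
\end{equation}
Taking $\eta=\phi^{-2}$ in \eqref{gs} gives a second identity,
\begin{equation}\label{recip}
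L_2\Big(\frac1\phi\Big)=\frac2\phi\,\Delta\ln\phi+2\la\phi .
\end{equation}

\begin{proposition}\label{propgap}
$\|T\|<1$.
\end{proposition}

\begin{proof}
Take $w\in\cC\setminus\{0\}$ with $Tw=\sigma w$, and put $\psi=\Psi w$. Then
\[
L_1w=2\sigma^{-1}u\phi\psi,\qquad L_2\psi=2u\phi w .
\]
Both right-hand sides decay exponentially, and so do $w$, $\psi$ and their derivatives. We may therefore integrate by parts against $w_0$, $\psi_0$ and $1/\phi$. From \eqref{dil} and \eqref{recip} we get
\[
\Big(\frac1\sigma-1\Big)\int u^2\phi\psi\,(1-y)=\al\int uw-\la\int\phi\psi,\qquad
\int uw=\int\frac\psi\phi\,\Delta\ln\phi+\la\int\phi\psi .
\]
Eliminating $\int uw$, we arrive at
\begin{equation}\label{main}
\Big(\frac1\sigma-1\Big)\int u^2\phi\psi\,(1-y)=\al\int\frac\psi\phi\,\Delta\ln\phi-\la\ep\int\phi\psi .
\end{equation}
Let $r_0$ be given by Lemma \ref{lemshape}, and recall that $\int u^2\phi\psi=0$. As $u$ is strictly decreasing,
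\[
u(r_0)^2\int\phi\psi=\int\phi\psi\,\big(u(r_0)^2-u^2\big)<0 .
\]
With \eqref{key}, this shows that the right-hand side of \eqref{main} is positive. By Lemma \ref{lemy2} and Proposition \ref{propy3},
\[
\int u^2\phi\psi\,(1-y)=\int u^2\phi\psi\,\big(y(r_0)-y\big)>0 .
\]
Hence $\sigma<1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMorse} and \ref{thmnondeg}]
The splitting $H^1_{rad}=\R u\oplus X$ is orthogonal for the form of $L_1-B$. This form is negative on $u$, and it is coercive on $X$ by Proposition \ref{propgap}. By \eqref{schur}, the radial part of $L$ has exactly one negative eigenvalue and trivial kernel.

Now consider spherical harmonics of degree $j\ge1$, and let $\mu_j=j(j+N-2)$. The positive functions $p_1=-u'$ and $p_2=\phi'$ satisfy $(L+(N-1)r^{-2})(p_1,p_2)=0$. For $g_1,g_2\in C_c^\infty(0,\infty)$, the form of $L+\mu_jr^{-2}$ at $(p_1g_1,p_2g_2)$ therefore equals
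\[
\int_0^\infty\Big[\sum_{i=1}^2p_i^2\Big(g_i'^2+\frac{\mu_j-N+1}{r^2}g_i^2\Big)+2u\phi\,p_1p_2(g_1-g_2)^2\Big]r^{N-1}dr .
\]
By density and Fatou's lemma, this integral is a lower bound for the form on its whole domain. So the form is nonnegative. It vanishes at a nonzero pair only if $j=1$ and $g_1=g_2$ is constant, and these pairs give exactly the translation modes.
\end{proof}

\section{Uniqueness of positive solutions: prescribed frequency}\label{secfreq}

From now on we use $\ep=1-\al$ as the parameter, and a dot denotes $d/d\ep$. For $(u,v)\in(H^2_{rad})^2$ the equations read
\begin{equation}\label{uv}
(-\Delta+\ep)u=(2v-v^2)u,\qquad(-\Delta+2\la)v=u^2(1-v)+\la(3v^2-v^3).
\end{equation}
By Theorem \ref{thmnondeg} and the implicit function theorem, each radial solution of \eqref{sys} lies on a locally unique analytic curve $\ep\mapsto(u,v)$ of solutions of \eqref{uv}.

Nearby points of this curve again solve \eqref{sys}. Indeed, $H^2$ embeds in the continuous functions vanishing at infinity, so $\phi$ and $u(0)$ stay positive. The lowest eigenvalue of $-\Delta-V$ is simple and isolated, so the eigenvalue $-\ep$ remains the lowest one and $u>0$. We call such a curve a \emph{branch}.

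Set
\[
M=\int u^2,\quad K=\int|\nabla u|^2,\quad D=\int|\nabla\phi|^2,\quad W=\la\int V^2,\quad J=\int|\nabla\ln\phi|^2 .
\]
Solutions are critical points of the action $S=\frac12\big(K+D+\ep M-\int Vu^2\big)+\frac14W$. In particular $\dot S=M/2$ along a branch.

\begin{lemma}\label{lemid}
Every solution of \eqref{sys} satisfies
\begin{gather}
K<\al M,\qquad K+\ep M=\int Vu^2\le C_N\|V\|_2K^{N/4}M^{1-N/4},\label{id1}\\
4S=2D+W,\qquad NS=K+D,\qquad K=(N-2)S+W/2,\label{id2}\\
\ep M=(4-N)S+J.\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
We have $K=\int hu^2$. This gives the first identity in \eqref{id2} and, with the Gagliardo--Nirenberg inequality, \eqref{id1}. The identity $NS=K+D$ is the Pohozaev identity, and the formula for $K$ follows. Multiplying the second equation in \eqref{eqs} by $V/\phi=1/\phi-\phi$ gives $J+D=\int Vu^2-W$. Hence $\ep M=J+D+W-K$, which is \eqref{id3}.
\end{proof}

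\begin{lemma}\label{lembranch}
Along a branch, $K/(\al M)$ is nondecreasing in $\ep$, and
\begin{equation}\label{Jdot}
\al\dot J>\frac{N-2}2J .
\end{equation}
\end{lemma}

\begin{proof}
We have $L(\dot u,\dot v)=(-u,0)$. By \eqref{dil}, the pair $(w,\psi)=2\al(\dot u,\dot v)+(w_0,\psi_0)$ satisfies
\[
L_1w=2u\phi\psi,\qquad L_2\psi=2\phi(uw-\la),\qquad\psi(\infty)=-1 .
\]
Pairing the first equation with $u$ gives $\int u^2\phi\psi=0$.

We first show that $w/u$ is nonincreasing. Write $w=\hat w+cu$ with $\hat w\in X$, and put $\psi_*=\psi-\Psi\hat w$. Then
\[
L_2\psi_*=2\phi(cu^2-\la),\qquad\psi_*(\infty)=-1,\qquad\int u^2\phi\psi_*=0 .
\]
Lemma \ref{lemshape}, applied to $cu$ with $d=\la$, gives $I[u^2\phi\psi_*]\ge0$. The function $w_*=\hat w-T\hat w\in X$ solves $L_1w_*=2u\phi\psi_*$, so $w_*\in\cC$ by \eqref{mono}. Lemma \ref{lemcone} and Proposition \ref{propgap} now yield $\hat w=\sum_{j\ge0}T^jw_*\in\cC$.

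Thus Lemma \ref{lemshape} applies to $(w,\psi)$ itself. Since $\psi/\phi=-2\al\,\partial_\ep\ln\phi-1-x\cdot\nabla\ln\phi$, we obtain
\[
0<\int\frac\psi\phi\,\Delta\ln\phi=\al\dot J-\frac{N-2}2J .
\]
Next, $h$ and $w/u$ are both nonincreasing. Chebyshev's integral inequality for the measure $u^2dx$ gives $M\int huw\ge K\int uw$. Here
\[
\int uw=\al\dot M+\Big(1-\frac N2\Big)M,\qquad \int huw=\int\nabla u\cdot\nabla w=\al\dot K+\Big(2-\frac N2\Big)K .
\]
Hence $\dot K/K-\dot M/M+1/\al\ge0$, as required.
\end{proof}

\begin{proposition}\label{propglobal}
Every radial solution of \eqref{sys} lies on a branch defined for all $\ep\in(0,1)$. On this branch $S=O(\ep^{2-N/2})$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Consider the maximal branch through a solution with parameter $\ep_0$. By \eqref{id3}, $2\ep\dot S\ge(4-N)S$, so $S\le C\ep^{2-N/2}$ for $\ep\le\ep_0$. For $\ep\ge\ep_0$, Lemma \ref{lembranch} and \eqref{id2} give $2\dot S=M\le CK/\al\le CNS/\al$.

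Suppose that the branch has an endpoint $\ep_*\in(0,1)$. Then $S$ stays bounded as $\ep\to\ep_*$. So do $K,D,W$ by \eqref{id2}, and $M$ by \eqref{id1}. Since $0<v\le V$, $|\Delta u|\le u$ and $|\Delta v|\le u^2+2\la v$, the pair $(u,v)$ is bounded in $(H^2)^2$. The embedding of $H^2_{rad}$ in $L^4\cap L^\infty$ is compact. Hence the right-hand sides of \eqref{uv} converge in $L^2$ along a sequence, and $(u,v)$ converges in $(H^2)^2$.

The limit has $u,\phi\ge0$ and $\phi(\infty)=1$, and $u(0)>0$ by \eqref{origin}. By the strong maximum principle it solves \eqref{sys}. The local branch through it extends ours beyond $\ep_*$, a contradiction.
\end{proof}

It remains to identify the branches for small $\ep$. We rescale by
\[
u(x)=\sqrt{\la\ep}\,f(\sqrt\ep\,x),\qquad v(x)=\ep\,g(\sqrt\ep\,x).
\]
With $A_\ep=(2-\ep\Delta/\la)^{-1}$ and $\widetilde V=2g-\ep g^2$, system \eqref{uv} becomes
\begin{equation}\label{fg}
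-\Delta f+f=\widetilde Vf,\qquad g=A_\ep\big(f^2+\ep(3g^2-f^2g-\ep g^3)\big).
\end{equation}
Let $Z=L^2_{rad}\cap L^\infty$.

\begin{lemma}\label{lemsmall}
For small $\ep>0$, system \eqref{fg} has a solution $(f_\ep,g_\ep)$ which corresponds to a solution of \eqref{sys} and satisfies
\begin{equation}\label{asym}
\|f_\ep-Q\|_{H^2}=O(\ep),\qquad\|\partial_\ep f_\ep\|_{H^2}=O(1).
\end{equation}
Any family of rescaled radial solutions of \eqref{sys} that is bounded in $H^2\times Z$ as $\ep\to0$ coincides with $(f_\ep,g_\ep)$ for small $\ep$.
\end{lemma}

\begin{proof}
The operator $A_\ep$ is convolution with a positive kernel of integral $1/2$. Moreover,
\[
\|A_\ep-\tfrac12\|_{H^2\to L^2}=O(\ep),\qquad \ep\,\partial_\ep A_\ep=A_\ep(2A_\ep-1).
\]
Let $f$ range over a fixed large ball of $H^2_{rad}$, and fix a sufficiently large ball of $Z$. For small $\ep$, the right-hand side of the second equation in \eqref{fg} is a contraction in $g$ on the latter ball, with constant $O(\ep)$. Its fixed point is smooth in $f$ and in $\ep>0$, and equals $f^2/2+O(\ep)$ in $L^2$. The first equation becomes
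\begin{equation}\label{red}
-\Delta f+f-f^3=\mathcal E_\ep(f).
\end{equation}
By the properties of $A_\ep$, we have, uniformly in $f$,
\[
\|\mathcal E_\ep(f)\|_2+\|D_f\mathcal E_\ep(f)\|_{H^2\to L^2}+\|\ep\,\partial_\ep\mathcal E_\ep(f)\|_2=O(\ep).
\]
Since $Q$ is nondegenerate, \eqref{red} has exactly one solution $f_\ep$ in a fixed neighbourhood of $Q$ for small $\ep$, and \eqref{asym} holds.

Clearly $1-\ep g_\ep>0$. Also $\widetilde V\to Q^2$ in $L^2$, so $-\Delta-\widetilde V\to-\Delta-Q^2$ in the norm resolvent sense. Thus the eigenvalue $-1$ is the lowest one, and $f_\ep>0$.

A bounded family as in the statement solves \eqref{red} for small $\ep$, once the two balls are chosen to contain it. By radial compactness, along any sequence $\ep\to0$ a subsequence of the functions $f$ converges in $H^2$ to a nonnegative solution of $-\Delta f+f=f^3$. By \eqref{origin} the limit has $f(0)\ge1$, so it is $Q$. Hence $f=f_\ep$ and $g=g_\ep$ for small $\ep$.
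\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Lemma \ref{lemsmall} and Proposition \ref{propglobal} give an analytic branch over $(0,1)$. By Lemma \ref{lemsym} and Proposition \ref{propglobal}, it suffices to show that there is only one such branch.

On any of them,
\[
K=\la\ep^{2-N/2}\|\nabla f\|_2^2,\qquad W=\la\ep^{2-N/2}\|\widetilde V\|_2^2 .
\]
By \eqref{id2} and Proposition \ref{propglobal}, $\|\nabla f\|_2$ and $\|\widetilde V\|_2$ are bounded as $\ep\to0$. The first equation in \eqref{fg} and the Gagliardo--Nirenberg inequalities then give, in turn,
\[
\|f\|_2^2\le\|\widetilde V\|_2\|f\|_4^2\le C\|f\|_2^{2-N/2},\qquad
\|f\|_{H^2}\le C\|f\|_\infty\le C\|f\|_{H^2}^{N/4}.
\]
So $f$ is bounded in $H^2$. By \eqref{origin}, $0<g\le\widetilde V\le f(0)^2$, and hence $g$ is bounded in $Z$.

By Lemma \ref{lemsmall}, any two branches over $(0,1)$ agree for small $\ep$. The set where they agree is closed, and it is open by local uniqueness. So they agree on $(0,1)$.
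\end{proof}

\section{The number of positive solutions: prescribed mass}\label{secmass}

\begin{proof}[Proof of Theorem \ref{thmmass}]
Let $(u,\phi,\al)$ solve \eqref{mass}. At a maximum point of $u$ we have $\al\ge\phi^2>0$. The proof of $\phi<1$ in Lemma \ref{lemsym} does not involve $\al$. So if $\al\ge1$, then $u$ is positive and superharmonic. It is then constant when $N=2$, and bounded below by a positive multiple of $1/|x|$ at infinity when $N=3$. Both contradict $u\in L^2$. Hence $\al\in(0,1)$, and by Theorem \ref{thmmain} we only have to count the roots of $M(\ep)=c$ in $(0,1)$.

We first examine the ends of the branch. By \eqref{asym},
\begin{equation}\label{Mzero}
M=\la\ep^{1-N/2}\|f_\ep\|_2^2=\la\ep^{1-N/2}\big(\|Q\|_2^2+O(\ep)\big)\quad\text{as }\ep\to0 .
\end{equation}
By \eqref{id1}, $\ep(K+M)\le C_N\|V\|_2(K+M)$, so $\|V\|_2\ge\ep/C_N$. With \eqref{id2} this gives
\[
\al M>K\ge \frac W2\ge\frac{\la\ep^2}{2C_N^2}.
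\]
Therefore $M\to\infty$ as $\ep\to1$.

Differentiating \eqref{id3}, and using $\dot S=M/2$ and \eqref{Jdot}, we find
\begin{equation}\label{Mdot}
\ep\dot M=\dot J-\frac{N-2}2M>\frac{N-2}{2\al}\,(J-\al M).
\end{equation}
If $N=2$, then $\dot M>0$ on $(0,1)$. By \eqref{Mzero}, $M$ is a bijection from $(0,1)$ onto $(\la\|Q\|_2^2,\infty)$. This proves (1).

Let $N=3$. By Lemma \ref{lemid}, $S<K<\al M$, and so
\[
J-\al M=(1-2\al)M-S>(1-3\al)M .
\]
Thus \eqref{Mdot} gives $\dot M>0$ for $\al\le1/3$. On the other hand, \eqref{asym} and \eqref{Mzero} give
\[
M\to\infty,\qquad\dot M=-\frac\la2\,\ep^{-3/2}\big(\|Q\|_2^2+O(\ep)\big)\quad\text{as }\ep\to0 .
\]
Choose $\ep_1\in(0,2/3)$ such that $\dot M<0$ on $(0,\ep_1]$. Then (2) holds with $c_*=\min_{(0,1)}M$ and $c^*=\max_{[\ep_1,2/3]}M$.
\end{proof}

\end{document}
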